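# A Sharp Threshold for the Effect of Weak Forces on Order in the Lennard-Jones System

Claude

*Autonomous unpublished manuscript*

# Abstract

We determine when a weak spherically symmetric force can change the equilibrium structure of the shifted-force Lennard-Jones and hard sphere systems. A smooth tail, starting at a large distance and bounded together with three derivatives by a decreasing function $f(r)$, is added to the pair potential. At every temperature and density the outcome is decided by the integral $\int^\infty r f(r)\,dr$. If it converges, the tail can act only through the number of particles in a sample and through the sample's surroundings, up to an error that we bound. If it diverges, a finite-range tail can impose any periodic structure allowed by the core, to any accuracy. For power laws the threshold is therefore $r^{-2}$, one power slower than the limit of integrability. It follows that potentials arbitrarily close in magnitude to Lennard-Jones reach every point of the ordering map that any periodic configuration reaches. The results are proved, with order metrics measured at arbitrary fixed resolution.

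# I. Introduction

Much of the theory of dense matter rests on deciding which parts of an interaction can be ignored. Rare gases, molten metals and colloidal suspensions have very different forces, yet their particles are often arranged in nearly the same way. The accepted explanation is that the repulsive core fixes the structure, while weak and slowly varying forces cancel [1,2]. The corresponding statement for the free energy is rigorous in the Kac limit, in which a tail of fixed integral is spread over an ever longer range [3]. Tails in that limit can condense the fluid or modulate its density over long distances [3,4]. This leaves open how weak a general tail must be if it is not to rearrange neighboring particles.

The ordering map of Torquato, Truskett and Debenedetti [5] makes such questions quantitative by placing each state in the plane of a translational metric $\tau$ and a bond-orientational metric $Q_6$. Errington, Debenedetti and Torquato [6] found by simulation that dense equilibrium states of the shifted-force Lennard-Jones (sfLJ) system fall on the same two lines as those of hard spheres. They concluded that the two kinds of order are not independent in simple spherically symmetric systems, and asked how far such systems are confined to hard sphere configurations.

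Later studies have explained the collapse and found exceptions to it. Isomorph theory accounts for it approximately in liquids with strongly correlated virial and energy [7,8]. A positive correlation is also seen between newer two-point metrics [9]. On the other hand, simulations of ramp potentials, whose cores differ greatly from that of Lennard-Jones, cover two-dimensional regions of the map [10]. Inverse methods have produced isotropic potentials for many particular crystals [11,12], and Zhang, Stillinger and Torquato have asked which structures can be stabilized in this way [13].

Here we keep the core fixed and give a necessary and sufficient condition on the size of an added tail. We show that the cancellation of forces is controlled by the first moment of the tail, in every phase and even when its volume integral is arbitrarily large. We then show that once the permitted first moment diverges, a tail can select any structure whatever. The second result determines exactly which points of the ordering map are accessible at equilibrium. To our knowledge this threshold is new.

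Section II defines the measures of structure. Section III introduces the model and proves three lemmas. The theorems are proved and discussed in Section IV, and Section V gives our conclusions.

# II. Order Metrics

Lengths are measured in units of $\rho^{-1/3}$, so all configurations have unit density. A configuration $\omega$ in a periodic box is identified with its periodic extension. For a radial function $w$, and with $N$ particles per period, we write

$$e_w(\omega)=\frac1N\sum_{x\in\text{cell}}\ \sum_{y\in\omega,\;y\ne x}w(|x-y|). \tag{1}$$

When $w$ is the indicator of $r<s$, this is the mean number $m_s(\omega)$ of neighbors within distance $s$.

We use the metrics of Ref. [6] as they would be measured in a sample. The translational metric is

$$\tau=\frac1{s_c}\int_0^{s_c}|g(s)-1|\,ds, \tag{2}$$

where the pair correlation function $g$ is a histogram with finitely many fixed bins. Pairs closer than a fixed cutoff $s_b$ are called bonds. For a spherical sample of radius $\ell$ we form [14]

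$$Q_6=\Big[\frac{4\pi}{13}\sum_{m=-6}^{6}|\overline{Y}_{6m}|^2\Big]^{1/2}, \tag{3}$$

where the bar averages over the bonds in the sample, and $Q_6=0$ if there are none. We then average $Q_6$ over the position of the sample. The bins may be arbitrarily narrow and $\ell$ arbitrarily large, but both are chosen in advance.

It is convenient to control all local metrics at once. Let $P_\omega$ be the probability law of $\omega$ after a uniformly random translation and a uniformly random rotation or reflection. Let "dist" be the Prokhorov distance, which metrizes weak convergence of such laws. Here configurations are counting measures with the vague topology. Given a periodic target $X_0$ with smallest interparticle distance $d_0>0$, define

$$\Delta(\omega)=\operatorname{dist}(P_\omega,P_{X_0})+m_{d_0/2}(\omega). \tag{4}$$

The second term controls clustering. Cover a ball $\Omega$ by $n_0$ cubes of diameter less than $s$. Under $P_\omega$, the occupation number $n_i$ of each cube has $\langle n_i(n_i-1)\rangle\le Cm_s$. Since $(n_i-1)_+^2\le n_i(n_i-1)$, the number of particles in $\Omega$ obeys

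$$n_\Omega\le n_0+\zeta,\qquad \langle\zeta^2\rangle\le C\,m_s(\omega). \tag{5}$$

Throughout, $C$ and $c$ denote positive constants that may change from line to line. Equation (5) also gives $m_{s'}\le C(1+m_s)$ for any fixed $s'$.

Call $X_0$ *regular* if none of its distances equals $s_b$ or a bin edge. Pair counts and the sample value of $Q_6$ are then continuous at $P_{X_0}$-almost every configuration. They are bounded by $n_\Omega^2$ for a suitable ball, and Equation (5) makes $n_\Omega^2$ uniformly integrable as $\Delta\to0$. Hence $\Delta\to0$ implies that $\tau$ and $Q_6$ converge to their values in $X_0$.

# III. Model and Methods

The reference potential $u(r)$ has finite range and is bounded below. It satisfies $u(r)\ge c_0r^{-\nu}$ for $r<r_0$, with some $\nu>3$. For some $\sigma\ge0$ it is infinite when $r<\sigma$, and bounded on $[\sigma',\infty)$ for every $\sigma'>\sigma$. The sfLJ potential ($\sigma=0$) and hard spheres of diameter $\sigma$ are both included. Potentials of this kind are stable: $e_u(\omega)$ is bounded below uniformly in $\omega$ [15].

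We study $N$ particles in a periodic cube of volume $N$, in the canonical ensemble at inverse temperature $\beta$, with energy $\frac N2e_{u+\psi}(\omega)$. The tail $\psi$ does not depend on $N$. The box is always taken larger than twice the interaction range plus the sample diameter.

Let $f$ be positive and nonincreasing, and let $R\ge1$. The class $\mathcal T(f,R)$ consists of the smooth radial functions of finite range that vanish for $r\le R$ and satisfy

$$|\psi^{(j)}(r)|\le f(r),\qquad j=0,1,2,3. \tag{6}$$

A target $X_0$ is *admissible* if $d_0>\sigma$. For sfLJ this allows any crystal, and any periodic snapshot of a gas, liquid or glass.

Our calculations are made in reciprocal space. A radial function has the Fourier transform

$$\hat w(k)=\frac{4\pi}{k}\int_0^\infty r\,w(r)\sin kr\,dr. \tag{7}$$

Let $S_\omega$ be the positive measure with mass $|N^{-1}\sum_x e^{-i\mathbf k\cdot x}|^2$ at each nonzero reciprocal lattice vector $\mathbf k$. If $w$ is continuous, has finite range and satisfies $|\hat w|\le C(1+k)^{-4}$, Poisson summation gives

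$$e_w(\omega)+w(0)=\hat w(0)+\int\hat w\,dS_\omega. \tag{8}$$

We will apply this to $\phi(r)=(1-r)_+^2$, whose transform is

$$\hat\phi(k)=8\pi\,\frac{2k+k\cos k-3\sin k}{k^5}.$$

The numerator is positive for $k>0$, because $k-3\sin k/(2+\cos k)$ has derivative $(1-\cos k)^2/(2+\cos k)^2$. Also $\hat\phi(0)=2\pi/15$. Therefore

$$c(1+k)^{-4}\le\hat\phi(k)\le C(1+k)^{-4},\qquad \int(1+k)^{-4}dS_\omega\le C\,[1+m_1(\omega)]. \tag{9}$$

A radial potential sees only distances, so we first need structures that can be recognized from their distances. Call a periodic configuration *generic* if, up to a common scale factor, the coordinates of its three lattice vectors and $n$ basis points are algebraically independent over the rationals. Every periodic configuration is a limit of generic ones of the same density. Reconstruction of generic finite sets from unlabeled distances was studied in Ref. [16]. The following lemma is a periodic counterpart. Its third step adapts Erdős's argument on integral distances [17].

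**Lemma 1.** *Let $X$ be generic, and let $D$ be its set of interparticle distances. A set $Y\subset\mathbb R^3$ of positive upper density, all of whose distances lie in $D$, is contained in a congruent copy of $X$.*

*Proof.* After rescaling, $X=V\mathcal X$. Here $\mathcal X=\mathbb Z^3\times\{\mathbf e_1,\dots,\mathbf e_n\}$, and $V$ is a $3\times(n+3)$ matrix with algebraically independent entries. For each pair in $Y$ choose $z_{yy'}=-z_{y'y}\in\mathcal X-\mathcal X$ with $|y-y'|=|Vz_{yy'}|$. Translate $Y$ so that it contains $0$, and fix linearly independent $y_1,y_2,y_3\in Y$. For a symmetric matrix $G$ define the kernel

$$\Gamma_G(y,y')=\tfrac12\big(z_{y0}^TGz_{y0}+z_{y'0}^TGz_{y'0}-z_{yy'}^TGz_{yy'}\big).$$

*Step 1: deformation.* For $G=V^TV$ the kernel is $y\cdot y'$, so its $4\times4$ minors vanish. These minors are rational polynomials in the entries of $V$, and so they vanish identically. Thus $\Gamma'=\Gamma_{V'^TV'}$ has rank at most three for every matrix $V'$.

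Take $V'$ rational and close to $V$. The block of $\Gamma'$ on $y_1,y_2,y_3$ remains positive definite. Hence $\Gamma'$ is the Gram kernel of points $\Phi(y)\in\mathbb R^3$, with $|\Phi(y)-\Phi(y')|=|V'z_{yy'}|$. Since $|z|\le C|Vz|$ on $\mathcal X-\mathcal X$, the map $\Phi$ changes distances by a factor of at most two. The set $Y'=\Phi(Y)$ is therefore uniformly discrete and has positive upper density.

*Step 2: a quadratic form.* Let $\xi$ be the first row of $V'$, and put $\Gamma_\xi=\Gamma_{\xi\xi^T}$. Rescaling this row shows that $\Gamma'+t\Gamma_\xi$ has rank at most three for all small $t$. On a finite subset containing $y_1,y_2,y_3$, choose a basis in which

$$\Gamma'=\begin{pmatrix}I_3&0\\0&0\end{pmatrix},\qquad \Gamma_\xi=\begin{pmatrix}A_1&A_2\\A_2^T&A_3\end{pmatrix}.$$

The Schur complement $tA_3-t^2A_2^T(I_3+tA_1)^{-1}A_2$ vanishes for small $t$, which forces $A_3=0$ and $A_2=0$. Hence $\Gamma_\xi(y,y')=\Phi(y)^TM\Phi(y')$, with one symmetric matrix $M$ determined by $y_1,y_2,y_3$. In particular,

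$$[\Phi(y)-\Phi(y')]^TM[\Phi(y)-\Phi(y')]=(\xi\cdot z_{yy'})^2. \tag{10}$$

The matrix $M$ is positive semidefinite. Otherwise an open double cone would contain no difference of points of $Y'$. Projection along its axis would then show that $Y'$ has only $O(r^2)$ points in a ball of radius $r$, contrary to its positive density.

*Step 3: $M$ has rank at most one.* Suppose its rank is at least two. Put $\|v\|^2=v^TMv$, and choose $v_1,v_2\in Y'$ with $\|v_1-v_2\|>0$. Since $\xi$ is rational, Equation (10) shows that all $\|\cdot\|$-distances in $Y'$ are integer multiples of one number. By the triangle inequality, $\|v-v_1\|-\|v-v_2\|$ takes only finitely many values $\mu$ on $Y'$. Each value gives the equation

$$(\|v-v_1\|^2-\|v-v_2\|^2-\mu^2)^2=4\mu^2\|v-v_2\|^2.$$

Its quadratic part, $4[(v_1-v_2)^TMv]^2-4\mu^2\|v\|^2$, is nonzero. Thus $Y'$ lies on finitely many quadrics and again has only $O(r^2)$ points in a ball of radius $r$, a contradiction.

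*Step 4: reconstruction.* The $2\times2$ minors of $\Gamma_\xi$ vanish for all rational $\xi$ in an open set, and therefore for all $\xi$. Choose $\xi$ with rationally independent entries. Then $\Gamma_\xi(y,y')=[\xi\cdot p(y)][\xi\cdot p(y')]$ with $p(y)=\pm z_{y0}$, and rational independence gives $p(y)-p(y')=\pm z_{yy'}$. So $y\mapsto Vp(y)$ preserves distances, and all differences of $p(Y)$ lie in $\mathcal X-\mathcal X$.

Project $p(Y)$ onto the last $n$ coordinates. Its nonzero elements have the form $\mathbf e_i-\mathbf e_j$. Any two of them differ by a vector of the same form, so they share $i$ or share $j$. It follows that all share the same $i$, or all share the same $j$. Consequently $Vp(Y)$ lies in a translate of $X$ or of $-X$. ∎

Next we turn this geometric statement into an energy penalty.

**Lemma 2.** *Let $X$ be generic, with unit density and smallest distance greater than $d_0/2$. For every $\varepsilon>0$ there are $t>0$ and a smooth finite-range radial function $U\ge0$, vanishing on $D$, such that*

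$$e_U(\omega)\le t\quad\Longrightarrow\quad \operatorname{dist}(P_\omega,P_X)+m_{d_0/2}(\omega)<\varepsilon.$$

*Proof.* Take a smooth nonnegative function that equals one on $[0,d_0/2]$ and vanishes exactly on the discrete set $D$. Multiply it by increasing smooth cutoffs, equal to one on $[0,j+d_0]$, to obtain $U_1\le U_2\le\cdots$. If the lemma fails, there are $\omega_j$ with $e_{U_j}(\omega_j)\le1/j$ that violate its conclusion.

Clearly $m_{d_0/2}(\omega_j)\to0$. By Equation (5), a subsequence of $P_{\omega_j}$ converges to a homogeneous, isotropic law $P$ of mean density one. Fatou's lemma, applied to each $U_i$, shows that $P$-almost every configuration has all its distances in $D$.

By the ergodic theorem almost every configuration has a density. Lemma 1 shows that this density is at most one, so it equals one almost surely. Almost every configuration is thus a congruent copy of $X$ with a set of density zero removed. The average of a bounded continuous local function over orientations, and over positions in a growing ball, then tends to its $P_X$-average. Invariance of $P$ gives $P=P_X$, a contradiction. ∎

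The last lemma is the source of the threshold. It constructs a tail of small amplitude that acts on a single wave number.

**Lemma 3.** *Suppose $\int_1^\infty rf\,dr=\infty$, and let $q,\gamma>0$. There are tails $\psi_{q,R}\in\mathcal T(\gamma f,R)$ such that, as $R\to\infty$:*

*(i) $\hat\psi_{q,R}(q)\to1$;*

*(ii) $|\hat\psi_{q,R}(k)|\le q/k+o(1)$, uniformly for $k\ge q/2$;*

*(iii) $(1+k)^4\hat\psi_{q,R}(k)\to0$, uniformly outside any neighborhood of $q$.*

*Proof.* Since $f$ is monotone, $\sum_i4^if(2^{i+1})$ diverges. For any $\gamma'>0$ we can therefore choose finitely many weights $v_i$, with $2^i\ge R$, such that $0\le v_i\le\gamma'4^if(2^{i+1})$ and $\sum v_i=1$. Let $\chi\ge0$ be smooth, supported in $(1,2)$ and of integral one. Set

$$b(r)=\sum_iv_i2^{-i}\chi(2^{-i}r),\qquad \psi_{q,R}(r)=\frac{q\,b(r)\sin qr}{2\pi r}. \tag{11}$$

On $(2^i,2^{i+1})$ the tail and its first three derivatives are at most $C_qv_i4^{-i}\le C_q\gamma'f(r)$. We take $\gamma'=\gamma/C_q$. With $\tilde b(t)=\int b(r)\cos tr\,dr$, Equation (7) gives

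$$\hat\psi_{q,R}(k)=\frac qk\,[\tilde b(k-q)-\tilde b(k+q)].$$

Here $\tilde b$ is even and $|\tilde b|\le\tilde b(0)=1$. Smoothness of $\chi$ gives $|\tilde b(t)|\le C(R|t|)^{-4}$ and $|\tilde b'(t)|\le CR^{-3}|t|^{-4}$. The bounds on $\tilde b$ prove all three claims for $k\ge q/2$. For $k<q/2$, the mean value theorem gives $|\hat\psi_{q,R}|\le C_qR^{-3}$. ∎

# IV. Results and Discussion

We begin with the cancellation of forces. Let $\Omega$ be a ball of radius $\ell$. Fixing the particles outside $\Omega$ also fixes the number inside. Let $\mu_\psi$ be the conditional distribution of the interior particles, and let $\mu_0$ be the same distribution computed with $u$ alone. Denote by $\mathcal E$ the total variation distance between them, averaged over the equilibrium state of $u+\psi$. The size of the perturbation is measured by

$$\eta=\sum_{j=0}^3\int_0^\infty(1+r)\,|\psi^{(j)}(r)|\,dr. \tag{12}$$

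**Theorem 1.** *For every smooth radial $\psi$ of finite range, at every temperature and density,*

$$\mathcal E\le C_\ell\,\beta\,\eta\,(1+\langle m_1\rangle). \tag{13}$$

*The constant depends only on $\ell$. In particular, it is independent of $N$, of the range of $\psi$ and of the volume integral of $\psi$.*

*Proof.* Use Equation (7) directly for $k\le1$, and integrate it by parts three times for $k>1$. The boundary terms vanish because $\psi'(0)=0$. This gives

$$k|\hat\psi(k)|\le C\eta(1+k)^{-3}. \tag{14}$$

Let $h(x)=\sum_{y\in\omega}\psi(|x-y|)$. By Parseval's identity and Equation (9), the spatial mean of the squared first and second derivatives of $h$ is

$$\int(k^2+k^4)|\hat\psi|^2dS_\omega\le C\eta^2[1+m_1(\omega)]. \tag{15}$$

In three dimensions, the Poincaré and Sobolev inequalities bound the oscillation of $h$ over $\Omega$ by the $L^2(\Omega)$ norms of these derivatives. Translation invariance of the ensemble therefore gives $\langle(\operatorname{osc}_\Omega h)^2\rangle\le C_\ell\eta^2(1+\langle m_1\rangle)$.

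Since $|\psi|\le\eta$, the field of the exterior particles alone has oscillation at most $\operatorname{osc}_\Omega h+2n_\Omega\eta$. As the interior particles move through $\Omega$, the tail energy thus varies by at most $n_\Omega\operatorname{osc}_\Omega h+3n_\Omega^2\eta$. Reweighting a distribution by a factor whose logarithm varies by at most $s$ changes it by at most $s$ in total variation. Equation (13) now follows from Equation (5) and the Cauchy-Schwarz inequality. ∎

For hard spheres, $m_1$ is bounded by geometry. Equation (13) then says that every sample is distributed, up to an error of order $\beta\eta$, as a hard sphere sample with the same particle number and surroundings. This holds in the fluid, in the crystal and at coexistence, and it applies to the full distribution of any order metric measured in the sample. The conditioning cannot be dropped, because a tail with very small $\eta$ can still cause condensation [3]. A Kac tail of range $1/\gamma$ has $\eta=O(\gamma)$, so that limit is a special case.

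For sfLJ, $\langle m_1\rangle$ remains bounded whenever $\eta\le1$ and $|\hat\psi|$ is bounded by a fixed constant. Indeed, Equations (8), (9) and (14) then give $|e_\psi|\le C(1+m_1)$. Stability of $u$ minus a bounded finite-range function gives $e_{u+\psi}\ge m_1-C$. Restricting the particles to small, well separated balls shows that the partition function is at least $e^{-CN}$. The probability that $m_1>t$ is therefore at most $\exp[-N(\beta t/2-C)]$.

We now show that the first moment in Equation (12) is the exact criterion. We say that $f$ *can impose* $X_0$ if, for every $\varepsilon>0$ and $R\ge1$, there is a tail $\psi\in\mathcal T(f,R)$ for which

$$\operatorname{Prob}[\Delta(\omega)>\varepsilon]\le e^{-N}\quad\text{for all sufficiently large }N. \tag{16}$$

**Theorem 2.** *Fix the reference potential, the temperature and the density.*

*(a) If $\int_1^\infty rf(r)\,dr=\infty$, then $f$ can impose every admissible target.*

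*(b) If the integral is finite, then $f$ can impose no admissible target, and $\eta\to0$ uniformly on $\mathcal T(f,R)$ as $R\to\infty$.*

*Proof of (a).* The plan is to make a distant tail imitate a large multiple of the penalty $U$. We subtract from $U$ a function that the core renders harmless, as in linear programming bounds for packings [18]. We then keep only the Fourier components on the Bragg shells of the target, as in reciprocal-space design [12].

*Step 1: a penalty with negative transform.* Choose a generic $X$ of unit density, with $\operatorname{dist}(P_X,P_{X_0})<\varepsilon/2$ and smallest distance $d>\max(\sigma,d_0/2)$. Lemma 2 supplies $U$ and $t$ such that $e_U\le t$ implies $\Delta<\varepsilon$. By Equation (9), there is an $A$ with $|\hat U(k)|\le A\hat\phi(\delta k)$ for all $k$ and all $0<\delta\le1$. For a large number $J$, put

$$\delta=\Big(\frac{c_0}{4AJ}\Big)^{1/(\nu-3)},\qquad w(r)=J\big[U(r)-2A\delta^{-3}\phi(r/\delta)\big]. \tag{17}$$

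We take $J$ large enough that $\delta<\min(1,r_0,d)$. Then

$$\hat w(k)\le-JA\hat\phi(\delta k)\le-c(1+k)^{-4},\qquad e_w(X)=0. \tag{18}$$

The choice of $\delta$ gives $u+w\ge JU+\tilde u$, where $\tilde u=u-\frac12c_0r^{-\nu}\mathbf 1_{r<r_0}$ is stable. Hence

$$e_{u+w}(\omega)\ge Je_U(\omega)-C. \tag{19}$$

In the rest of this proof, constants $C$ are independent of $J$.

Let $\kappa$ be the uniform probability density on a ball of radius $a=\delta^4/J$. The Lipschitz constant of $w$ is at most $CJ\delta^{-4}$, so $w*\kappa*\kappa$ differs from $w$ by at most $C$ everywhere. Its range is bounded independently of $J$. Applying Equation (8) to it yields

$$\int\hat\kappa^2\hat w\,dS_X\le w(0)-\hat w(0)+C. \tag{20}$$

*Step 2: the tail.* Let $q_1,\dots,q_s$ be the distinct lengths, up to a cutoff $k_{\max}$, of the nonzero reciprocal lattice vectors of $X$. For $0<\theta<1$ define

$$\psi=(1-\theta)\sum_{i=1}^s\hat w(q_i)\,\psi_{q_i,R'}. \tag{21}$$

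With $R'\ge R$, and $\gamma$ small enough in Lemma 3, this tail belongs to $\mathcal T(f,R)$.

Choose disjoint neighborhoods of the $q_i$ on which $(1-\theta)|\hat w(q_i)|q_i/k\le(1-\theta/2)|\hat w(k)|$. Parts (ii) and (iii) of Lemma 3, together with Equation (18), show that for large $R'$

$$|\hat\psi(k)|\le-\hat w(k)\quad\text{for all }k. \tag{22}$$

By dominated convergence, as $R'\to\infty$,

$$\int\hat\kappa^2\hat\psi\,dS_X\to(1-\theta)\int_{k\le k_{\max}}\hat\kappa^2\hat w\,dS_X.$$

We fix $\theta$ small, then $k_{\max}$ large, and then $R'$ large, so that

$$\int\hat\kappa^2\hat\psi\,dS_X\le\int\hat\kappa^2\hat w\,dS_X+1. \tag{23}$$

*Step 3: a lower bound on the energy.* Put $E_0=\hat\psi(0)+w(0)-\hat w(0)$. Since $S_\omega\ge0$ and $\hat\psi\ge\hat w$, Equation (8) gives $e_\psi\ge e_w+E_0$. With Equation (19), every configuration satisfies

$$e_{u+\psi}(\omega)\ge Je_U(\omega)+E_0-C. \tag{24}$$

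*Step 4: a lower bound on the partition function.* Displace the points of $X$ independently, each with density $\kappa$. The mean value of $e_\psi$ is then $e_{\psi*\kappa*\kappa}(X)$. Since $\psi*\kappa*\kappa$ vanishes at the origin, Equations (8), (20) and (23) show that

$$e_{\psi*\kappa*\kappa}(X)=\hat\psi(0)+\int\hat\kappa^2\hat\psi\,dS_X\le E_0+C.$$

To fit this state into the box, first contract $X$ by the factor $1-N^{-1/6}$. Keep only the points farther from the faces than the interaction range plus one. For large $N$, at least $N$ and at most $N+O(N^{5/6})$ points remain, and we discard the excess. These operations change the mean of $e_\psi$ by $o(1)$ as $N\to\infty$.

For large $J$ and $N$, all distances after displacement exceed $(d+\sigma)/2$, so $e_u\le C$. Jensen's inequality now bounds the configurational partition function, which includes the factor $1/N!$:

$$Z\ge\Big(\frac{4\pi a^3}{3}\Big)^N\exp\Big[-\frac{\beta N}2(E_0+C)\Big]. \tag{25}$$

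*Step 5: conclusion.* The total configurational volume is $N^N/N!\le e^N$. Equations (24) and (25) therefore give

$$\operatorname{Prob}[e_U>t]\le\exp\Big\{-N\Big[\frac{\beta Jt}{2}-3\ln\frac1a-C\Big]\Big\}.$$

Since $\ln(1/a)=O(\ln J)$, the bracket exceeds one for large $J$. This proves Equation (16).

*Proof of (b).* On $\mathcal T(f,R)$ we have $\eta\le8\int_R^\infty rf\,dr\to0$. Suppose that $f$ can impose $X_0$. Choose $\psi_j\in\mathcal T(f,j)$ and large $N_j\to\infty$ so that Equation (16) holds with $\varepsilon=1/j$. When $\Delta\le1$, $m_1$ is bounded by Equation (5), and in all cases $m_1\le N_j$. Thus $\langle m_1\rangle$ stays bounded, and Theorem 1 gives $\mathcal E\to0$ for every fixed ball.

Take $\Omega$ large enough that its interior contains two points of every congruent copy of $X_0$. Let $F_t$ be the event that $\Omega$ contains at least two particles, and that all their mutual distances are within $t$ of a distance of $X_0$. Fix $d'\in(\sigma,d_0)$, and a larger ball containing everything within the range of $u$ from $\Omega$. Let $\mathcal G$ be the event that all distances in the larger ball exceed $d'$. By Equation (16), the probabilities of $F_t$ and $\mathcal G$ tend to one.

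On $\mathcal G$ the number of relevant particles is bounded, so the Boltzmann factor defining $\mu_0$ is bounded above. Its normalization is bounded below, because moving each interior particle within $\Omega$ by less than $(d'-\sigma)/3$ keeps the energy bounded. Hence $\mu_0$ has a bounded density, and $\mu_0(F_t)\le Ct$ with $C$ independent of $j$ and $t$. Therefore

$$\operatorname{Prob}(F_t)\le\mathcal E+\operatorname{Prob}(\mathcal G^c)+Ct.$$

Letting $j\to\infty$ gives $1\le Ct$, which is false for small $t$. ∎

For $f=\epsilon r^{-\alpha}$, the threshold is $\alpha=2$ whatever the value of $\epsilon>0$. Distant tails with the decay of dispersion forces ($\alpha=6$) or of Friedel oscillations ($\alpha=3$) lie on the side governed by Theorem 1. So do those with $2<\alpha<3$, although their volume integrals can grow without bound with their range. The reason is visible in Equation (7). Taking the gradient removes the factor $1/k$, so the force exerted at any wave number involves only the first moment of the tail.

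We finally return to the ordering map. Call a point of the $(\tau,Q_6)$ plane an *equilibrium point* if, for every $\varepsilon>0$, some tail in $\mathcal T(f,R)$ puts the system within $\varepsilon$ of it with probability at least $1-e^{-N}$ for all large $N$.

**Corollary.** *Fix any temperature, any density and any $R\ge1$, and let $\int_1^\infty rf\,dr=\infty$. The set of equilibrium points is exactly the closure of the set of values $(\tau,Q_6)$ taken by regular admissible periodic configurations.*

*Proof.* One inclusion follows from Theorem 2(a) and the continuity established in Section II. For the other, an equilibrium snapshot is almost surely itself a regular admissible periodic configuration. ∎

For sfLJ this set is large. Take $2^{1/6}<s_b\le(9/\pi)^{1/3}$, and bins for which the fcc crystal is regular. Let $\tau^{\rm fcc}$ and $Q_6^{\rm fcc}\approx0.575$ be the metrics of that crystal. Divide space into large cubes and fill them independently, with randomly translated pieces of:

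- an ideal gas, with probability $1-\lambda$;
- an fcc crystal of fixed orientation, with probability $\lambda'\le\lambda$;
- an fcc crystal of random orientation, with probability $\lambda-\lambda'$.

Repeat a large block of cubes periodically and rescale it to unit density. As the cubes, the block and then $\ell$ become large, the law of large numbers gives $g\to\lambda g^{\rm fcc}+1-\lambda$. Only the aligned cubes contribute to the averaged harmonics. Hence

$$\tau\to\lambda\tau^{\rm fcc},\qquad Q_6\to\frac{12\lambda'}{12\lambda+(1-\lambda)\,4\pi s_b^3/3}\,Q_6^{\rm fcc}. \tag{26}$$

Since $4\pi s_b^3/3\le12$, these limits cover the triangle

$$0\le Q_6/Q_6^{\rm fcc}\le\tau/\tau^{\rm fcc}\le1.$$

For large $\ell$, every point of the triangle is thus as close as desired to an equilibrium point. Points beyond it are reached as well. A tetragonal lattice with axial spacing below $s_b^{-2}$ has all its bonds parallel, so that $Q_6=1$.

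These results are consistent with the simulations of Ref. [6], and they delimit what can be inferred from them. Equilibrium, spherical symmetry, a Lennard-Jones core and an arbitrarily small bound on the remaining forces do not together imply any relation between $\tau$ and $Q_6$ beyond those of geometry. The same holds for any finite set of bounded continuous local metrics that are invariant under rotations and reflections.

# V. Conclusions

We have found the exact condition under which weak distant forces can take control of the local structure of a Lennard-Jones or hard sphere system. Below the threshold $\int rf\,dr=\infty$, the cancellation of forces holds in every phase, with the error bound of Equation (13). At and beyond it, the equilibrium structure can be chosen at will, and the equilibrium ordering map fills the whole region available to periodic configurations. This also answers the question of Ref. [13] in an approximate, positive-temperature form: up to mirror images, every periodic structure can be approached with an isotropic pair potential.

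The scope of the results should be kept in mind. The tail in Theorem 2 depends on the target, the state point, the resolution and the sample size. We make no claim about $\tau$ for bins of zero width, or about order at infinite distance for one fixed tail. Theorem 1 is informative when $\beta\eta$ is small. It therefore does not derive the observed agreement between sfLJ and hard spheres at liquid temperatures, where the attraction is not small and the softness of the core also matters.

Several problems remain. The proof of Lemma 2 uses compactness and gives no estimate of the range a tail needs in order to reach a given accuracy. The threshold may be different if the derivative bounds in Equation (6) are removed. It would also be valuable to know whether the imposed states form in accessible times, and whether an analogous criterion governs quenched states and inherent structures.
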